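\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vn}{\vec{\nabla}}

\begin{document}

\title{Minimal Decoherence Through Bremsstrahlung\\ in Quantum Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The loss of interference contrast which the radiation field imposes on a superposition of two static charge distributions is minimized over all experiments that take place in a causal diamond of given size. Arbitrary quantum apparatus, measurements and feedback are admitted. The minimal decoherence function is determined exactly, for every temperature, as a multipole series whose coefficients follow from a single recursion. Neither a cutoff nor the dipole approximation is used. The bound is derived from causality and is shown to be approached by classical currents. For a single charge the optimal motion is found in closed form, up to controlled relativistic corrections. In the vacuum it replaces the cutoff-dependent logarithm of Breuer and Petruccione by the number 4. For many-particle states the result yields the shortest time in which a prescribed contrast can be observed.
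\end{abstract}

\section{Introduction}

The coherence of a spatial superposition is tested by making its components interfere. If these carry charge, bringing them together creates radiation, which takes which-path information away. For given trajectories the resulting reduction of the contrast by a factor $D=\exp\Gamma$ follows from the influence functional of the field \cite{FORD,BP,BP01}. Breuer and Petruccione \cite{BP} considered two electronic wave packets, initially a distance $2a$ apart, which move uniformly and meet after a time $t_f$. In the dipole approximation they obtained the decoherence function
\begin{equation}\label{BP}
\Gamma_{\rm BP}\approx-\frac{2\alpha}{3\pi}
\left[\ln\frac{t_f}{\tau_p}+\ln\frac{\sinh(t_f/\tau_B)}{t_f/\tau_B}\right]\frac{(2a)^2}{t_f^2}.
\end{equation}
Here $\hbar=c=1$, $\tau_B=1/\pi k_BT$ is the thermal correlation time, and the preparation time $\tau_p$ serves as an ultraviolet cutoff. They also argued that for $N$ particles $\Gamma$ is multiplied by $N^2$. Relativistic motion and other trajectories have been treated in \cite{BP01,MPV,SMY}.

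Such formulas do not tell how much of the decoherence is unavoidable. One could choose a better trajectory, drive compensating currents, build a shield, or catch the photons and erase their information. Causality limits all these strategies, since a distant observer could infer the path from the Coulomb field \cite{BAYM}. From this argument Mari, De Palma and Giovannetti \cite{MARI} deduced a minimal duration of the experiment, up to a numerical factor. Belenchia et al.\ \cite{BELENCHIA} gave order-of-magnitude estimates, and Danielson, Satishchandran and Wald \cite{DSW} showed in general that the decoherence is at least as large as that which a spacelike separated observer can cause. The work closest to ours is that of Danielson, Kudler-Flam, Satishchandran and Wald \cite{DKSW}. They minimized the decoherence caused by a Killing horizon among coherent states of the radiation, and identified the general optimum with an Uhlmann fidelity \cite{UHLMANN}; see also \cite{DS}. To our knowledge the optimum for an experiment of finite duration in flat space has not been determined, either in the vacuum or at finite temperature.

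The aim of this paper is to determine it. In section 2 we define the contrast of a general local experiment and state the main result, Eqs.~(\ref{MAIN})--(\ref{K}). The underlying one-dimensional variational problem is solved in section 3. In section 4 we prove the result by constructing an observable outside the laboratory which bounds the contrast, together with currents inside the laboratory which approach this bound.

Two applications follow. For a single charge (section 5) we find that, to leading order in $a/t_f$, the square bracket in (\ref{BP}) is replaced by
\begin{equation}\label{BRACKET}
\frac{(t_f/\tau_B)^2}{2\ln\cosh(t_f/2\tau_B)},
\end{equation}
and that no experiment can do better. Many-particle states are discussed in section 6, and section 7 contains our conclusions.

\section{Local Interference Experiments}

\subsection{The Initial State and the Interference Contrast}

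We use the Coulomb gauge and Heaviside-Lorentz units, $\alpha=e^2/4\pi$. Let $|1\rangle$ and $|2\rangle$ be orthogonal states of the matter, including any apparatus. We assume that they carry static, sharply defined charge densities $\varrho_1$ and $\varrho_2$. The difference $\delta\varrho=\varrho_1-\varrho_2$ has zero total charge and vanishes for $|\vec x|>a$. It may contain point charges. Static charges do not couple to the transversal field, and as in \cite{BP} we take the product state
\begin{equation}\label{STATE}
|\psi_\varphi\rangle\langle\psi_\varphi|\otimes\rho_f,\qquad
|\psi_\varphi\rangle=\frac{|1\rangle+e^{\ii\varphi}|2\rangle}{\sqrt2},
\end{equation}
where $\rho_f$ is the equilibrium state of the radiation at $\beta=1/k_BT\le\infty$.

The experimenter may act only within the causal diamond
\[
\mathcal O_R=\{(t,\vec x):|t|+|\vec x|\le R\},\qquad R>a .
\]
An experiment of duration $t_f$ in a laboratory of radius $r_0$ fits into $\mathcal O_R$ with $R=t_f/2+r_0$. In the interaction picture with respect to the undisturbed evolution, its outcomes $i$ are described by positive operators $M_i$ of the matter and the field, with $\sum_iM_i=1$. The probability of outcome $i$ is a constant plus $\mathrm{Re}\,[e^{\ii\varphi}\langle1|\tr_f(M_i\rho_f)|2\rangle]$. We define the contrast by
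\begin{equation}\label{D}
D=\sum_i\big|\langle1|\tr_f(M_i\rho_f)|2\rangle\big| .
\end{equation}
This is the fringe visibility of the individual outcomes, averaged with their mean probabilities. It therefore includes quantum erasure.

For a real vector field $\vec h$ let $E[\vec h]=\int\dd^3x\,\vec h(\vec x)\cdot\vec E(0,\vec x)$. On the state $|\sigma\rangle$, $\sigma=1,2$, the electric field is the sum of the transversal field $\vec E_{\rm tr}$ and the Coulomb field $\vec E_\sigma$ of $\varrho_\sigma$. Since the points $(0,\vec x)$ with $|\vec x|>R$ are spacelike to $\mathcal O_R$, causality requires
\begin{equation}\label{LOC}
\big[M_i,\exp(\ii E[\vec h])\big]=0
\quad\text{for all smooth $\vec h$ with compact support in $|\vec x|>R$.}
\end{equation}
This is the only property of the experiment that we shall use. Note that the matter operator $|1\rangle\langle2|$ violates (\ref{LOC}) if it changes the Coulomb field outside the ball.

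\subsection{Recombination by Classical Currents}

In the experiments usually considered, a prescribed current $\vec j_\sigma$ in $\mathcal O_R$ takes the charges of branch $\sigma$ to a common final configuration. A neutral two-state label, which still marks the branch, is then measured. Charge conservation imposes on $\vec j=\vec j_1-\vec j_2$ the condition
\begin{equation}\label{CONS}
\vn\cdot\int\dd t\,\vec j(t,\vec x)=\delta\varrho(\vec x).
\end{equation}
Conversely, any such $\vec j$ is obtained with $\vec j_1=\vec j$, $\vec j_2=0$. On the span of $|1\rangle,|2\rangle$ the measurement is given by $M_\pm=\frac12[1\pm(X|1\rangle\langle2|+\mathrm{h.c.})]$, where $X=\exp(-\ii\int\dd^4x\,\vec j\cdot\vec A)$ up to a phase. The Gaussian average of $X$ gives $D=\exp\Gamma[\vec j]$, with the familiar functional
\begin{equation}\label{GJ}
\Gamma[\vec j]=-\frac{1}{32\pi^3}\int_0^\infty\dd\omega\,\omega\coth\frac{\beta\omega}{2}
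\int\dd^2n\,\big|\hat{\jmath}_{\rm tr}(\omega,\omega\vec n)\big|^2 .
\end{equation}
Here $\vec n$ runs over the unit sphere, and $\hat\jmath_{\rm tr}(\omega,\vec k)$ is the part of $\int\dd^4x\,e^{\ii(\omega t-\vec k\cdot\vec x)}\vec j$ orthogonal to $\vec k$. The quantity $|\Gamma[\vec j]|^{1/2}$ is a seminorm.

These experiments satisfy (\ref{LOC}). To see this, write $\vec h=\vec h_{\rm tr}+\vn\chi$, so that $\chi$ is harmonic in the ball $|\vec x|\le R$. By the finite propagation speed of the wave equation,
\[
\big[E_{\rm tr}[\vec h],\vec A(t,\vec x)\big]
=\ii\cos(t\sqrt{-\Delta})(\vec h-\vn\chi)=-\ii\vn\chi
\qquad\text{in }\mathcal O_R .
\]
With (\ref{CONS}) this gives $[E_{\rm tr}[\vec h],X]=X\int\dd^3x\,\chi\,\delta\varrho=-S[\vec h]X$, where
\begin{equation}\label{S}
S[\vec h]=\int\dd^3x\,\vec h\cdot(\vec E_1-\vec E_2).
\end{equation}
The Coulomb part of $E[\vec h]$ cancels this term in the commutator with $X|1\rangle\langle2|$.

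\subsection{The Minimal Decoherence Function}

Let $Y_{\ell m}$ be real orthonormal spherical harmonics, and let $p_{\ell m}(\vec x)=|\vec x|^\ell Y_{\ell m}$. We introduce the multipole moments
\[
q_{\ell m}=\int\dd^3x\,p_{\ell m}(\vec x)\,\delta\varrho(\vec x).
\]
Our main result is the following statement. \emph{For $R>a$ and $T\ge0$, every experiment satisfying (\ref{LOC}) obeys}
\begin{equation}\label{MAIN}
D\le\exp\Gamma_R ,
\end{equation}
\emph{and there are classical currents in $\mathcal O_R$ whose contrast comes arbitrarily close to this value. The minimal decoherence function is the convergent series}
\begin{equation}\label{GR}
\Gamma_R=-\sum_{\ell=1}^\infty\sum_{m=-\ell}^{\ell}\frac{C_\ell\,q_{\ell m}^2}{K_\ell(R)},
\qquad C_\ell=\frac{\ell+1}{2\pi\ell\,[(2\ell+1)!!]^2},
\end{equation}
\emph{where}
\begin{equation}\label{K}
K_1(R)=\tau_B^2\ln\cosh\frac{R}{\tau_B},\qquad
K_{\ell+1}(R)=\int_0^R\dd r\,\frac{K_\ell(r)^2}{K_\ell'(r)} .
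\end{equation}
At zero temperature $K_1=R^2/2$, and the recursion gives
\begin{equation}\label{KVAC}
K_\ell(R)=\frac{2\ell\,R^{2\ell}}{[(2\ell)!!]^2}\qquad(T=0).
\end{equation}

\section{Construction of the Optimal Time Profiles}

We write $\hat v(\omega)=\int\dd t\,e^{\ii\omega t}v(t)$ and $\kappa=1/\tau_B=\pi/\beta$. The vacuum case is included as $\kappa\to0$. A multipole of order $\ell$ will be seen to radiate with the weight
\[
w_\ell(\omega)=\omega^{2\ell-1}\coth(\beta\omega/2).
\]
We shall construct even functions $u_\ell(R,t)\ge0$ which vanish for $|t|\ge R$ and whose Fourier transforms $U_\ell(R,\omega)$ have the properties
\begin{align}
U_\ell(R,0)&=K_\ell(R),\label{P1}\\
\int_0^\infty\dd\omega\,w_\ell(\omega)\,U_\ell(R,\omega)\,\hat v(\omega)&=\hat v(0),\label{P2}\\
\int_0^\infty\dd\omega\,w_\ell(\omega)\,U_\ell(R,\omega)^2&=K_\ell(R).\label{P3}
\end{align}
In (\ref{P2}), $v$ is any smooth even function with compact support in $(-R,R)$. By the Cauchy-Schwarz inequality, $u_\ell/K_\ell$ is then the profile of unit area which radiates least.

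The method is that of Krein's theory of strings, in which a multiplication of the spectral weight by $\omega^2$ is a standard transformation \cite{DM}. The vacuum profiles, proportional to $(R^2-t^2)^{\ell-1/2}$, are known from the theory of the fractional Laplacian \cite{GETOOR}, and the function (\ref{U1}) below has the form of the eigenvalue density of the Chern-Simons matrix model \cite{MARINO}. All properties we need are derived here.

\subsection{The Dipole Profile}

For $|t|<R$ we define
\begin{equation}\label{U1}
u_1=\frac{1}{\pi\kappa}\arccos\frac{\cosh\kappa t}{\cosh\kappa R},\qquad
\vartheta=\frac1\pi\arcsin\frac{\sinh\kappa t}{\sinh\kappa R}.
\end{equation}
Both are extended continuously to $|t|\ge R$, by $u_1=0$ and $\vartheta=\pm\frac12$. With $\Sigma(t)=(\sinh^2\kappa R-\sinh^2\kappa t)^{1/2}$ and $K_1'=\kappa^{-1}\tanh\kappa R$, differentiation yields
\begin{equation}\label{DER}
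\partial_Ru_1=K_1'\,\partial_t\vartheta=K_1'\frac{\kappa\cosh\kappa t}{\pi\Sigma},\qquad
\partial_tu_1=K_1'\,\partial_R\vartheta=-\frac{\sinh\kappa t}{\pi\Sigma}.
\end{equation}
Let $F_1(R,\omega)$ be the Fourier transform of the probability density $\partial_t\vartheta$. Eq.~(\ref{DER}) shows that
\begin{equation}\label{ODE}
\partial_RU_\ell=K_\ell'F_\ell,\qquad
\partial_RF_\ell=-\frac{\omega^2U_\ell}{K_\ell'},\qquad |F_\ell|\le1
\end{equation}
holds for $\ell=1$. Since $F_1(R,0)=1$, Eq.~(\ref{P1}) follows. Both $\partial_t\vartheta$ and $\partial_tu_1$ are smooth multiples of $(R^2-t^2)^{-1/2}$ on $(-R,R)$. Hence for $\ell=1$ we also have
\begin{equation}\label{DECAY}
F_\ell=O(\omega^{1/2-\ell}),\qquad U_\ell=O(\omega^{-1/2-\ell})\qquad(\omega\to\infty),
\end{equation}
locally uniformly in $R>0$.

To prove (\ref{P2}) we use $\omega U_1=-\int\dd s\,\partial_su_1\sin\omega s$ and the distributional formula
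\[
\int_0^\infty\dd\omega\,\coth(\beta\omega/2)\sin\omega t=\kappa\,\mathrm P\coth\kappa t,
\]
where P denotes the principal value. The left-hand side of (\ref{P2}) becomes $\int\dd t\,v(t)I(t)$, with
\[
I(t)=\frac\kappa\pi\,\mathrm P\!\!\int_{-R}^R\dd s\,\frac{\sinh\kappa s}{\Sigma(s)}\coth\kappa(s-t).
\]
We symmetrize in $s$ by means of $\coth(x-x')+\coth(x+x')=\sinh2x/(\sinh^2x-\sinh^2x')$. With $y=\sinh\kappa s$, $y_0=\sinh\kappa t$ and $y_1=\sinh\kappa R$ we find for $|t|<R$
\[
I(t)=\frac1\pi\,\mathrm P\!\!\int_{-y_1}^{y_1}\frac{\dd y}{\sqrt{y_1^2-y^2}}
\left(1+\frac{y_0^2}{y^2-y_0^2}\right)=1,
\]
because the Hilbert transform of $(y_1^2-y^2)^{-1/2}$ vanishes inside the interval. This establishes (\ref{P2}) for $\ell=1$.

\subsection{Higher Multipoles}

By induction, (\ref{K}) defines analytic functions with $K_\ell'>0$ for $R>0$, and $K_\ell$ has a zero of order $2\ell$ at $R=0$. We set
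\begin{equation}\label{REC}
u_{\ell+1}(R,t)=\int_0^R\dd r\,\frac{K_\ell(r)}{K_\ell'(r)}\,u_\ell(r,t),\qquad
F_{\ell+1}=\frac{U_\ell}{K_\ell}.
\end{equation}
Suppose that (\ref{P1}), (\ref{P2}), (\ref{ODE}) and (\ref{DECAY}) hold for $\ell$. Then $u_{\ell+1}$ is even, non-negative and supported in $[-R,R]$. Its integral is $K_{\ell+1}$, and $|F_{\ell+1}|\le1$. Moreover,
\begin{equation}\label{KEY}
\omega^2U_{\ell+1}=U_\ell-K_\ell F_\ell,
\end{equation}
since both sides vanish as $R\to0$ and have the $R$-derivative $\omega^2K_\ell U_\ell/K_\ell'$. It follows that
\[
\partial_RU_{\ell+1}=\frac{K_\ell U_\ell}{K_\ell'}=K_{\ell+1}'F_{\ell+1},\qquad
\partial_RF_{\ell+1}=\frac{K_\ell'}{K_\ell^2}(K_\ell F_\ell-U_\ell)
=-\frac{\omega^2U_{\ell+1}}{K_{\ell+1}'},
\]
which is (\ref{ODE}) for $\ell+1$. Eqs.~(\ref{REC}) and (\ref{KEY}) give (\ref{DECAY}) for $\ell+1$.

Next we differentiate (\ref{P2}) with respect to $R$ at fixed $v$. This is allowed because $\hat v$ decreases rapidly, and it yields $\int_0^\infty\dd\omega\,w_\ell F_\ell\hat v=0$. Therefore
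\[
\int_0^\infty\dd\omega\,w_{\ell+1}U_{\ell+1}\hat v
=\int_0^\infty\dd\omega\,w_\ell\,(U_\ell-K_\ell F_\ell)\,\hat v=\hat v(0),
\]
and the induction is complete.

It remains to show (\ref{P3}). Here and below, $\eta_\epsilon$ denotes a smooth, even, non-negative function of unit integral with support in $(-\epsilon,\epsilon)$. For $r+\epsilon<R$ we insert $\hat v=U_\ell(r,\omega)\hat\eta_\epsilon(\omega)$ into (\ref{P2}). By (\ref{DECAY}) the integrand is bounded by a multiple of $\min(1,\omega^{-2})$. We may thus let $\epsilon\to0$ and $r\to R$, which gives (\ref{P3}).

\section{Determination of the Minimal Decoherence Function}

\subsection{Multipole Fields}

The tangential fields
\[
\vec\Psi_{\ell m}(\vec n)=(\vn p_{\ell m})(\vec n)-\ell\,\vec n\,p_{\ell m}(\vec n)
\]
are the surface gradients of the $Y_{\ell m}$. They are orthogonal on the unit sphere, with squared norm $\ell(\ell+1)$. From them we form the divergence-free fields
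\begin{equation}\label{N}
\vec{\mathcal N}_{\ell m}(\omega,\vec x)=\frac{(2\ell+1)!!}{4\pi(\ell+1)(\ii\omega)^{\ell-1}}
\int\dd^2n\,e^{\ii\omega\vec n\cdot\vec x}\,\vec\Psi_{\ell m}(\vec n).
\end{equation}
The components of $\vec H_{\ell m}=\vec x\,p_{\ell m}-|\vec x|^2\vn p_{\ell m}/(2\ell+1)$ are harmonic polynomials of degree $\ell+1$. On the sphere we have $\vec\Psi_{\ell m}=\frac{\ell+1}{2\ell+1}\vn p_{\ell m}-\ell\vec H_{\ell m}$. The partial wave expansion of the exponential therefore gives
\begin{equation}\label{N2}
\vec{\mathcal N}_{\ell m}=s_{\ell-1}(\omega|\vec x|)\,\vn p_{\ell m}(\vec x)
+\frac{\ell\,\omega^2}{(\ell+1)(2\ell+3)}\,s_{\ell+1}(\omega|\vec x|)\,\vec H_{\ell m}(\vec x).
\end{equation}
Here $s_k(z)=(2k+1)!!\,j_k(z)/z^k$, with the spherical Bessel function $j_k$. By Poisson's integral, $s_k$ is the Fourier transform of an even probability density on $[-1,1]$. Thus $\vec{\mathcal N}_{\ell m}$ is real, it is the Fourier transform of an even distribution supported in $|t|\le|\vec x|$, and $\vec{\mathcal N}_{\ell m}(0,\vec x)=\vn p_{\ell m}(\vec x)$.

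\subsection{The Bound Imposed by Causality}

We first demonstrate that, for every $\vec h$ admitted in (\ref{LOC}),
\begin{equation}\label{WIT}
\ln D\le-S[\vec h]+2V[\vec h],\qquad
V[\vec h]=\frac12\int\frac{\dd^3k}{(2\pi)^3}\,\omega\tanh\frac{\beta\omega}{2}\,
\big|\hat h_{\rm tr}(\vec k)\big|^2,
\end{equation}
where $\omega=|\vec k|$. The argument is a form of the bound of the fidelity by the overlap of two measured distributions \cite{FC}.

We represent $\rho_f$ by a vector $|\beta\rangle$ through the usual doubling of the modes \cite{AW}. For a mode with thermal occupation $\bar n$,
\[
\mathsf a=\sqrt{1+\bar n}\,\mathsf b+\sqrt{\bar n}\,\tilde{\mathsf b}^\dagger,\qquad
\tilde{\mathsf a}=\sqrt{1+\bar n}\,\tilde{\mathsf b}+\sqrt{\bar n}\,\mathsf b^\dagger,
\]
where $\mathsf b$ and $\tilde{\mathsf b}$ annihilate $|\beta\rangle$. The operators $\tilde{\mathsf a},\tilde{\mathsf a}^\dagger$ commute with all physical observables. If the mode contributes $f^*\mathsf a+f\mathsf a^\dagger$ to $E_{\rm tr}[\vec h]$, we subtract $s(f\tilde{\mathsf a}+f^*\tilde{\mathsf a}^\dagger)$ with $s=2\sqrt{\bar n(1+\bar n)}/(1+2\bar n)$. The variance of the difference is
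\[
|f|^2\left[(\sqrt{1+\bar n}-s\sqrt{\bar n})^2+(\sqrt{\bar n}-s\sqrt{1+\bar n})^2\right]
=\frac{|f|^2}{1+2\bar n}=|f|^2\tanh\frac{\beta\omega}{2}.
\]
Doing this for all modes turns $E[\vec h]$ into a self-adjoint operator $Y$ which, by (\ref{LOC}), commutes with the $M_i$. In the state $\Phi_\sigma=|\sigma\rangle\otimes|\beta\rangle$ it is Gaussian, with variance $V[\vec h]$ and mean $S_\sigma=\int\dd^3x\,\vec h\cdot\vec E_\sigma$.

For suitable phases $\theta_i$ we have $D=\langle\Phi_1|M|\Phi_2\rangle$ with $M=\sum_ie^{\ii\theta_i}M_i$. The Cauchy-Schwarz inequality and $\sum_iM_i=1$ imply $\|M\|\le1$. Hence
\begin{equation}\label{CS}
D=\langle e^{-Y}\Phi_1|M|e^{Y}\Phi_2\rangle
\le\|e^{-Y}\Phi_1\|\,\|e^{Y}\Phi_2\|=e^{-S_1+V}\,e^{S_2+V},
\end{equation}
which is (\ref{WIT}).

We now construct the appropriate $\vec h$. Fix an integer $\ell_0$, a radius $R'>R$ and $0<\epsilon<(R'-R)/2$. Put $\lambda_{\ell m}=2C_\ell q_{\ell m}/K_\ell(R')$ and
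\begin{equation}\label{G}
\vec g(\vec x)=\sum_{\ell\le\ell_0,\,m}\lambda_{\ell m}\int_0^\infty\dd\omega\,
w_\ell(\omega)\,U_\ell(R',\omega)\,\hat\eta_\epsilon(\omega)\,\vec{\mathcal N}_{\ell m}(\omega,\vec x).
\end{equation}
For $|\vec x|\le R+\epsilon$, the product $\hat\eta_\epsilon\vec{\mathcal N}_{\ell m}$ is the Fourier transform of a smooth even function with compact support in $(-R',R')$. Property (\ref{P2}) then shows that
\[
\vec g=\vn\chi\quad\text{for }|\vec x|\le R+\epsilon,\qquad
\chi=\sum_{\ell\le\ell_0,\,m}\lambda_{\ell m}p_{\ell m}.
\]
Let $\zeta$ be smooth, compactly supported and equal to 1 on this ball. Then the field $\vec h=\vec g-\vn(\zeta\chi)$ vanishes on the ball, and its transversal part is $\vec g$. From (\ref{N}) and (\ref{G}) we read off
\begin{equation}\label{GHAT}
\hat g(\omega\vec n)=2\pi^2\sum_{\ell\le\ell_0,\,m}\lambda_{\ell m}
\frac{(2\ell+1)!!}{\ell+1}\,\ii^{1-\ell}\omega^{\ell-2}\coth\frac{\beta\omega}{2}\,
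U_\ell(R',\omega)\,\hat\eta_\epsilon(\omega)\,\vec\Psi_{\ell m}(\vec n).
\end{equation}
Orthogonality, $|\hat\eta_\epsilon|\le1$ and (\ref{P3}) give
\begin{equation}\label{VH}
V[\vec h]=\sum_{\ell\le\ell_0,\,m}\frac{\lambda_{\ell m}^2}{8C_\ell}
\int_0^\infty\dd\omega\,w_\ell\,U_\ell^2\,\hat\eta_\epsilon^2\le\frac G2,
\qquad
G=\sum_{\ell\le\ell_0,\,m}\frac{C_\ell q_{\ell m}^2}{K_\ell(R')}.
\end{equation}

The field $\vec h$ does not have compact support. We therefore apply (\ref{WIT}) to $\vec h_\Lambda=\Theta_\Lambda\vec h$, where $\Theta_\Lambda(\vec x)=\Theta(\vec x/\Lambda)$ and $\Theta$ is a smooth cutoff equal to 1 near the origin. The function $\hat g$ decreases rapidly at infinity. At the origin it is $O(\omega^{-2})$ for $T>0$ and $O(\omega^{-1})$ for $T=0$. Consequently $\vec h$ is smooth, vanishes at infinity and has a square integrable gradient, so that $\vec h\in L^6$ by the Sobolev inequality. For $T=0$ we have in addition $\vec h\in L^2$.

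Since $\|\vn\Theta_\Lambda\|_3$ is independent of $\Lambda$, H\"older's inequality gives $\|\nabla(\vec h-\vec h_\Lambda)\|_2\to0$. The seminorm $V^{1/2}$ satisfies $V[\vec h]\le\frac\beta4\|\nabla\vec h\|_2^2$ for $T>0$, and $V[\vec h]\le\frac12\|\vec h\|_2\|\nabla\vec h\|_2$ for $T=0$. Hence $V[\vec h_\Lambda]\to V[\vec h]$.

Let $\phi=O(|\vec x|^{-2})$ be the Coulomb potential of $\delta\varrho$. For large $\Lambda$, integration by parts yields
\[
S[\vec h_\Lambda]=-\int\dd^3x\,\phi\,\Delta(\zeta\chi)+\int\dd^3x\,\phi\,\vec g\cdot\vn\Theta_\Lambda
=\sum_{\ell\le\ell_0,\,m}\lambda_{\ell m}q_{\ell m}+O(\Lambda^{-1/2}),
\]
where we used $\|\phi\vn\Theta_\Lambda\|_{6/5}=O(\Lambda^{-1/2})$. The sum equals $2G$. With (\ref{VH}), inequality (\ref{WIT}) becomes $\ln D\le-G$. Letting $R'\to R$ and then $\ell_0\to\infty$ proves (\ref{MAIN}).

\subsection{Currents Which Approach the Bound}

The current will be a sum $\vec j=\vec j'+\vec j''$. The first part removes the multipoles of order $\ell\le\ell_0$ with the optimal time profiles. The second part removes the remaining charge and radiates very little.

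Let $\gamma_\epsilon(\vec x)\ge0$ be smooth and spherically symmetric, with unit integral and support in a ball of radius $\epsilon<a$. We define
\[
\vec P_{\ell m}=-\frac{4\pi q_{\ell m}}{\ell\,(2\ell+1)!!}\,(\vn p_{\ell m})(-\vn)\,\gamma_\epsilon ,
\]
where $-\vn$ is substituted for the argument of the polynomial $\vn p_{\ell m}$. Integration by parts, the mean value property of harmonic functions and Euler's relation give
\[
\int\dd^3x\,p_{\ell'm'}\,\vn\cdot\vec P_{\ell m}
=\frac{4\pi q_{\ell m}}{(2\ell+1)!!}\,\big[p_{\ell m}(\vn)\,p_{\ell'm'}\big](0)
=q_{\ell m}\,\delta_{\ell\ell'}\delta_{mm'} .
\]
The transversal part of the Fourier transform of $(\vn p_{\ell m})(-\vn)\gamma_\epsilon$ is $(-\ii\omega)^{\ell-1}\hat\gamma_\epsilon\vec\Psi_{\ell m}$, and $|\hat\gamma_\epsilon|\le1$. The current
\begin{equation}\label{J1}
\vec j'(t,\vec x)=\sum_{\ell\le\ell_0,\,m}\frac{u_\ell(R-\epsilon,t)}{K_\ell(R-\epsilon)}\,\vec P_{\ell m}(\vec x)
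\end{equation}
is supported in $\mathcal O_R$. By (\ref{GJ}) and (\ref{P3}) it satisfies
\begin{equation}\label{GJ1}
|\Gamma[\vec j']|\le\sum_{\ell\le\ell_0,\,m}\frac{C_\ell q_{\ell m}^2}{K_\ell(R-\epsilon)} .
\end{equation}

Let $\vec{\mathcal E}$ be the Coulomb field of the remaining charge $\delta\varrho-\sum\vn\cdot\vec P_{\ell m}$. For $|\vec x|>a$ its potential is $\sum_{\ell>\ell_0}\phi_\ell$, where $\phi_\ell=\sum_mq_{\ell m}Y_{\ell m}/[(2\ell+1)|\vec x|^{\ell+1}]$. Because of $\vn\times(\vec x\times\vn\phi_\ell)=\ell\,\vn\phi_\ell$ we have in this region
\[
\vec{\mathcal E}=\vn\times\vec W,\qquad
\vec W=-\sum_{\ell>\ell_0}\frac1\ell\,\vec x\times\vn\phi_\ell .
\]
Choose $a<a_1<a_2<R$ and a smooth function $\xi$ which is 0 for $|\vec x|\le a_1$ and 1 for $|\vec x|\ge a_2$. Then
\[
\vec j''(t,\vec x)=\eta_{R-a_2}(t)\left[\vec{\mathcal E}-\vn\times(\xi\vec W)\right]
\]
is supported in $\mathcal O_R$, and $\vec j'+\vec j''$ satisfies (\ref{CONS}). The field $\vec{\mathcal E}$ is longitudinal and drops out of (\ref{GJ}). Using $\omega\coth(\beta\omega/2)\le\omega+2/\beta$ we obtain
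\[
|\Gamma[\vec j'']|\le\frac14\int\frac{\dd^3k}{(2\pi)^3}\left(\omega+\frac2\beta\right)\big|\widehat{\xi W}\big|^2 .
\]
The right-hand side is finite and independent of $\epsilon$. It tends to zero as $\ell_0\to\infty$, since the multipole series converges geometrically in the Sobolev norm $H^1$ on $|\vec x|\ge a_1$.

The choice $\ell_0=0$ provides an experiment with $D>0$, so by (\ref{MAIN}) the series (\ref{GR}) converges. Finally, we use the triangle inequality for $|\Gamma|^{1/2}$ and let first $\epsilon\to0$ and then $\ell_0\to\infty$. This gives $\limsup|\Gamma[\vec j'+\vec j'']|\le|\Gamma_R|$, and completes the proof of the main result.

We note that no quantum strategy outperforms the classical currents. For Gaussian density matrices it is known that Gaussian purifications are optimal \cite{MM,GU}. For the field on a horizon the corresponding statement was conjectured in \cite{DKSW} and left open in \cite{DS}. It also follows from (\ref{CS}). Let $\mathcal K$ be the closed real space of one-particle wave functions of a region, and $\Pi$ the real-orthogonal projection onto $\mathcal K$. Suppose a unit vector $\Phi$ agrees with the coherent state $|f\rangle$ on this region. Then $Y=\frac12[\mathsf a(\Pi f)+\mathsf a^\dagger(\Pi f)]$ is Gaussian with variance $\|\Pi f\|^2/4$. Its mean is $\|\Pi f\|^2$ in $\Phi$ and zero in the vacuum. Thus $|\langle\Phi|0\rangle|\le\exp(-\|\Pi f\|^2/2)$, with equality for the coherent state $\Phi=|\Pi f\rangle$.

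\section{A Single Charge in the Radiation Field}

\subsection{The Decoherence Function}

As a first example we take a point charge $Ze$ located at $+\vec a$ or at $-\vec a$, with $|\vec a|=a$. The even multipole moments vanish. For odd $\ell$ the addition theorem gives $\sum_mq_{\ell m}^2=4(2\ell+1)Z^2\alpha\,a^{2\ell}$, so that
\begin{equation}\label{POINT}
\Gamma_R=-\frac{Z^2\alpha}{3\pi}\,\frac{(2a)^2}{\tau_B^2\ln\cosh(R/\tau_B)}
-4Z^2\alpha\sum_{\ell=3,5,\ldots}\frac{(2\ell+1)\,C_\ell\,a^{2\ell}}{K_\ell(R)} .
\end{equation}
In the vacuum, (\ref{KVAC}) leads to
\begin{align}
\Gamma_R&=-\frac{Z^2\alpha}{\pi}\sum_{\ell\ {\rm odd}}\frac{(\ell+1)(2\ell+1)}{\ell^2}
\left[\frac{(2\ell)!!}{(2\ell+1)!!}\right]^2\left(\frac aR\right)^{2\ell}\nonumber\\
&=-\frac{Z^2\alpha}{\pi}\left[\frac83\left(\frac aR\right)^2+\frac{1024}{1575}\left(\frac aR\right)^6+\ldots\right].
\label{PVAC}
\end{align}
This expression holds for all $R>a$, including the regime where the recombination must be relativistic. By Wallis' formula the coefficients of the series are $\pi/2\ell+O(\ell^{-2})$. As $R\to a$, the best possible contrast therefore vanishes as $(1-a/R)^{Z^2\alpha/4}$.

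\subsection{Optimal Motion of the Wave Packets}

The currents of section 4.3 are rather artificial. We now show that for slow motion it suffices to move the charge itself. Let both packets travel straight to the origin during $|t|\le t_f/2$, with the speed
\begin{equation}\label{SPEED}
v(t)=a\,\frac{u_1(t_f/2,t)}{K_1(t_f/2)}
=\frac{a}{\pi\tau_B\ln\cosh(t_f/2\tau_B)}\arccos\frac{\cosh(t/\tau_B)}{\cosh(t_f/2\tau_B)} .
\end{equation}
In the vacuum this is the semicircle $v=(8a/\pi t_f^2)\sqrt{t_f^2/4-t^2}$. For $t_f\gg\tau_B$ it approaches the uniform motion considered in \cite{BP}. Put
\[
\bar v=\frac{2a}{t_f}<1,\qquad R=\frac{t_f}2+a,\qquad
\Gamma_0=-\frac{Z^2\alpha}{3\pi}\,\frac{(2a)^2}{K_1(t_f/2)} .
\]
Then the exact decoherence function (\ref{GJ}) of this motion satisfies
\begin{equation}\label{SAND}
\frac{|\Gamma_0|}{(1+\bar v)^2}\le|\Gamma_R|\le|\Gamma[\vec j]|\le\frac{|\Gamma_0|}{(1-\bar v)^4}.
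\end{equation}

To prove the first inequality we keep only the dipole term of (\ref{POINT}). Since $K_1'$ is concave and vanishes at zero, $K_1(R)\le(1+\bar v)^2K_1(t_f/2)$. The second inequality is (\ref{MAIN}).

For the third we note from (\ref{DER}) that $v$ is concave on its support, which implies $v\le\bar v$. Let $z(t)$ be the position of one packet on the axis, and introduce the retarded time $s=t-n_zz(t)$. The Fourier transform of its current is $Ze\,\hat\nu(\omega)$ times the unit vector of the axis, where $\nu(s)=\dot z/(1-n_z\dot z)$. Thus
\begin{equation}\label{ONE}
|\Gamma[\vec j_\sigma]|=\frac{Z^2\alpha}{8\pi^2}\int\dd^2n\,(1-n_z^2)\,\mathcal Q_\kappa[\nu],\qquad
\mathcal Q_\kappa[\nu]=\int_0^\infty\dd\omega\,\omega\coth\frac{\pi\omega}{2\kappa}\,|\hat\nu|^2 .
\end{equation}
With $\int\dd s\,\kappa^2(1-\cos\omega s)/\sinh^2\kappa s=\pi\omega\coth(\pi\omega/2\kappa)-2\kappa$, Plancherel's theorem gives
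\[
\mathcal Q_\kappa[\nu]=\frac{\kappa^2}2\int\dd s\int\dd s'\,
\frac{[\nu(s)-\nu(s')]^2}{\sinh^2\kappa(s-s')}+2\kappa\int\dd s\,\nu(s)^2 .
\]
We return to the variable $t$ and use
\begin{gather*}
[\nu(s)-\nu(s')]^2\,\dd s\,\dd s'\le\frac{[v(t)-v(t')]^2}{(1-\bar v)^2}\,\dd t\,\dd t',\\
\nu^2\,\dd s\le\frac{v^2\,\dd t}{1-\bar v},\qquad |s-s'|\ge(1-\bar v)|t-t'| .
\end{gather*}
It follows that $\mathcal Q_\kappa[\nu]\le(1-\bar v)^{-4}\mathcal Q_{(1-\bar v)\kappa}[v]$. Now $\mathcal Q_\kappa$ increases with $\kappa$, and $\mathcal Q_\kappa[v]=a^2/K_1(t_f/2)$ by (\ref{P3}). Inserting this into (\ref{ONE}) we get $|\Gamma[\vec j_\sigma]|\le\frac14(1-\bar v)^{-4}|\Gamma_0|$. The triangle inequality for the two branches then yields (\ref{SAND}).

For $Z=1$, the function $\Gamma_0$ is Eq.~(\ref{BP}) with the square bracket replaced by (\ref{BRACKET}). For $t_f\ll\tau_B$ the latter equals $4+(t_f/\tau_B)^2/6+\ldots$. The vacuum logarithm, which is about 48 in the example of \cite{BP}, is thus caused by the abrupt start and stop. It can be lowered to 4, and no further. For $t_f\gg\tau_B$ both brackets behave as $t_f/\tau_B$, so the leading thermal term of (\ref{BP}) cannot be reduced by any experiment. Writing $\Gamma_0=-(2a)^2/2L^2$ as in \cite{BP}, we obtain the largest attainable coherence length of an electron,
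\begin{equation}
L(t_f)^2=\frac{3\pi}{2\alpha}\,\tau_B^2\ln\cosh\frac{t_f}{2\tau_B}.
\end{equation}

\section{Interference of Many-Particle States}

Let $\vec{\mathcal P}=\int\dd^3x\,\vec x\,\delta\varrho$ be the difference of the dipole moments of the two branches. All terms of (\ref{GR}) have the same sign, and $\sum_mq_{1m}^2=3\mathcal P^2/4\pi$. Whatever the structure of the body, we therefore have
\begin{equation}\label{DIP}
D\le\exp\left[-\frac{\mathcal P^2}{12\pi^2\tau_B^2\ln\cosh(R/\tau_B)}\right].
\end{equation}
This bound does not require sharply defined charge densities. Suppose that (\ref{STATE}) holds at $t=0$ with two $N$-particle wave functions supported in $|\vec x|\le a$. The means $S_\sigma$ in (\ref{CS}) are then replaced by the minimum and the maximum, respectively, of the Coulomb term on the two supports. Taking $\ell_0=1$ we recover (\ref{DIP}), with $\mathcal P$ the gap between the values which one component of the dipole moment takes on these supports.

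For a body with $N$ excess electrons which is displaced by a distance $d$ we have $\mathcal P=Ned$. The $N^2$ law of \cite{BP} thus becomes a bound for all experiments, with $N$ the net number of charges. A contrast $D$ requires
\begin{equation}\label{TIME}
R\ge\tau_B\,\mathrm{arcosh}\exp\left[\frac{\alpha N^2d^2}{3\pi\tau_B^2\ln(1/D)}\right],
\qquad
2R\ge\sqrt{\frac{8\alpha}{3\pi\ln(1/D)}}\;Nd\quad(T=0).
\end{equation}
For a small laboratory $2R$ is the duration of the experiment, and (\ref{SAND}) shows that the limit is reached for a slowly moving point-like body. The estimate $t_f\gtrsim\frac2{27}\sqrt\alpha\,Nd$ of \cite{MARI} is thereby replaced by a sharp inequality, with the constant $0.92/\sqrt{\ln(1/D)}$ in place of $2/27$, and is extended to all temperatures.

As an illustration we take the numbers of \cite{BP}, namely $N=6\cdot10^{23}$, $d=1\,$m and $D=0.99$. In the vacuum (\ref{TIME}) requires about $5\cdot10^7$ years. At $T=1\,$K it requires about $2.5\cdot10^{41}\,$s.

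The number of particles as such does not enter (\ref{GR}). Indeed, $\Gamma_R=0$ if and only if the two Coulomb fields agree for $|\vec x|>a$, as they do for a neutral, spherically symmetric body of any size. For a neutral body with dipole moment $\vec\mu$, displaced by $\vec d$, the series starts with $q_{2m}=\pm(\vec\mu\cdot\vn)(\vec d\cdot\vn)p_{2m}$. Its first term is
\[
-\frac{3\mu^2d^2+(\vec\mu\cdot\vec d)^2}{240\pi^2K_2(R)},\qquad
K_2(R)=\tau_B^4\int_0^{R/\tau_B}\dd x\,\coth x\,(\ln\cosh x)^2,
\]
where $K_2=R^4/16$ in the vacuum.

\section{Conclusions}

We have determined the part of the decoherence through bremsstrahlung which no experiment within a given causal diamond can avoid. It depends only on the size of the diamond, on the temperature, and on the multipole moments by which the two branches differ. It contains no preparation time and no cutoff. Shields erected during the experiment, photon detectors and feedback are all covered by the bound, and none of them improves on suitably shaped classical currents.

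At zero temperature the variable $Y$ of section 4.2 is a smeared electric field outside the laboratory, and the overlap of its distributions in the two branches tends to $\exp\Gamma_R$. The unavoidable loss of contrast then equals that which the best spacelike separated measurement would cause. The complementarity argument of \cite{BAYM,MARI,BELENCHIA,DSW} is thus saturated.

The result rests on the initial state (\ref{STATE}). Mirrors which are already correlated with the field, or radiation left over from a fast preparation, define a different problem. Pair creation has been neglected. The proof of attainability uses the customary idealization that prescribed currents can be driven in one branch without leaving a record in the apparatus, whereas the bound (\ref{MAIN}) does not. It would be of interest to extend the method to branches with different stationary currents, and to the mass multipoles of linearized gravity.

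\begin{thebibliography}{99}
\bibitem{FORD} L.~H.~Ford, Phys. Rev. D \textbf{47}, 5571 (1993).
\bibitem{BP} H.-P.~Breuer, F.~Petruccione, \emph{Radiation damping and decoherence in quantum electrodynamics}, arXiv:quant-ph/0210013.
\bibitem{BP01} H.-P.~Breuer, F.~Petruccione, Phys. Rev. A \textbf{63}, 032102 (2001).
\bibitem{MPV} F.~D.~Mazzitelli, J.~P.~Paz, A.~Villanueva, \emph{Decoherence and recoherence from vacuum fluctuations near a conducting plate}, arXiv:quant-ph/0307004.
\bibitem{SMY} Y.~Sugiyama, A.~Matsumura, K.~Yamamoto, \emph{Effects of photon field on entanglement generation in charged particles}, arXiv:2203.09011.
\bibitem{BAYM} G.~Baym, T.~Ozawa, Proc. Natl. Acad. Sci. USA \textbf{106}, 3035 (2009).
\bibitem{MARI} A.~Mari, G.~De~Palma, V.~Giovannetti, \emph{Experiments testing macroscopic quantum superpositions must be slow}, arXiv:1509.02408.
\bibitem{BELENCHIA} A.~Belenchia, R.~M.~Wald, F.~Giacomini, E.~Castro-Ruiz, \v{C}.~Brukner, M.~Aspelmeyer, \emph{Quantum superposition of massive objects and the quantization of gravity}, arXiv:1807.07015.
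\bibitem{DSW} D.~L.~Danielson, G.~Satishchandran, R.~M.~Wald, \emph{Gravitationally mediated entanglement: Newtonian field vs.\ gravitons}, arXiv:2112.10798.
\bibitem{DKSW} D.~L.~Danielson, J.~Kudler-Flam, G.~Satishchandran, R.~M.~Wald, \emph{How to minimize the decoherence caused by black holes}, arXiv:2501.04773.
\bibitem{UHLMANN} A.~Uhlmann, Rep. Math. Phys. \textbf{9}, 273 (1976).
\bibitem{DS} D.~L.~Danielson, G.~Satishchandran, \emph{Horizons and soft quantum information}, arXiv:2512.20754.
\bibitem{DM} H.~Dym, H.~P.~McKean, \emph{Gaussian Processes, Function Theory, and the Inverse Spectral Problem} (Academic Press, New York 1976).
\bibitem{GETOOR} R.~K.~Getoor, Trans. Amer. Math. Soc. \textbf{101}, 75 (1961).
\bibitem{MARINO} M.~Mari\~no, Rev. Mod. Phys. \textbf{77}, 675 (2005).
\bibitem{FC} C.~A.~Fuchs, C.~M.~Caves, Open Syst. Inf. Dyn. \textbf{3}, 345 (1995).
\bibitem{AW} H.~Araki, E.~J.~Woods, J. Math. Phys. \textbf{4}, 637 (1963).
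\bibitem{MM} P.~Marian, T.~A.~Marian, Phys. Rev. A \textbf{76}, 054307 (2007).
\bibitem{GU} \emph{A Gaussian Uhlmann theorem}, arXiv:2612.47410.
\end{thebibliography}

\end{document}
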